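\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\pker}{pker}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
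\newcommand{\hg}{\mathfrak{h}}
\newcommand{\ig}{\mathfrak{i}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\vg}{\mathfrak{v}}

\title[Moment sets and primitive $*$-regularity]{Moment sets and primitive $*$-regularity \\ of exponential Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A locally compact group $G$ is primitive $*$-regular if the kernel in $L^1(G)$ of each irreducible unitary representation is dense in its kernel in $C^*(G)$. Exponential Lie groups of dimension at most seven have this property. We show that it does not hold for all exponential Lie groups: there is a completely solvable group of dimension eight for which density fails at almost every irreducible representation. More generally, every exponential Lie group that is not $*$-regular has an extension by a fixed four-dimensional group that is not primitive $*$-regular.
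\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a locally compact group. A unitary representation $\pi$ of $G$ has a kernel $\ker_*\pi$ in the group $C^*$-algebra $C^*(G)$ and a kernel $\ker_1\pi$ in $L^1(G)$. The group is called \emph{$*$-regular} if
\begin{equation}\label{eq:regular}
 \ker_1 \pi \ \text{ is dense in } \ \ker_*\pi
\end{equation}
for every $\pi$, and \emph{primitive $*$-regular} if \eqref{eq:regular} holds for every irreducible $\pi$.

The first property was introduced in \cite{BLSV} in order to compare the ideal theories of $L^1(G)$ and $C^*(G)$, and it holds for all groups of polynomial growth. Boidol \cite{Boidol} determined the $*$-regular exponential Lie groups by a condition on their Lie algebras, which fails for one group of dimension four. The second property is less well understood. An irreducible representation of an exponential Lie group is determined by its $L^1$-kernel \cite{Poguntke}, and by the Leptin--Ludwig theorem \cite{LL}, primitive $*$-regularity of such a group means that
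\begin{equation}\label{eq:orbits}
 \ker_1\pi\subseteq\ker_1\tau \quad\Longleftrightarrow\quad \Oc_\tau\subseteq\overline{\Oc_\pi}
\end{equation}
for all irreducible $\pi,\tau$ with coadjoint orbits $\Oc_\pi,\Oc_\tau$. Ungermann \cite{Ungermann} proved this for all exponential Lie groups of dimension at most seven, whether or not they are $*$-regular. The question whether it holds for every exponential Lie group was left open there and has, as far as we know, remained open.

The purpose of this paper is to answer that question. The answer is negative.

\begin{theorem}\label{thm:intro}
Let $G$ be the connected, simply connected Lie group whose Lie algebra has a basis $A,B,P,Q,Z,X,Y,T$ with nonzero brackets
\[
\begin{gathered}
{}[P,A]=Q,\quad [P,Q]=Z,\quad [B,P]=P,\quad [B,Q]=Q,\quad [B,Z]=2Z,\\
[A,X]=X,\quad [A,Y]=-Y,\quad [X,Y]=T.
\end{gathered}
\]
Then $G$ is exponential, and \eqref{eq:regular} fails for every irreducible representation that is nontrivial on both $\exp(\RR Z)$ and $\exp(\RR T)$. In particular, it fails almost everywhere with respect to the Plancherel measure, and $G$ is not primitive $*$-regular.
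\end{theorem}

By Ungermann's theorem, eight is the least possible dimension. For this group we determine exactly which representations $\tau$ satisfy either side of \eqref{eq:orbits}; see Proposition~\ref{prop:hulls}. There is also a unimodular counterexample, of dimension nine (Example~\ref{ex:unimodular}).

Theorem~\ref{thm:intro} is an instance of a general phenomenon. After an extension, every failure of $*$-regularity can be detected by a single irreducible representation.

\begin{theorem}\label{thm:intro2}
There is a four-dimensional exponential Lie group $S$ with the following property. Every exponential Lie group $G_0$ that is not $*$-regular acts on $S$ in such a way that $S\rtimes G_0$ is exponential and not primitive $*$-regular.
\end{theorem}

Lemma~\ref{lem:spectrum} uses two facts from the work of Belti\c{t}\u{a} and van Velthoven \cite{BvV} on symplectic projective orbits. They study an irreducible representation $\sigma$ of an exponential group through its action on projective space. They show, using \cite{HM}, that every stabiliser of this action equals the projective kernel. They then use the description of the moment set as the closed convex hull of $\Oc_\sigma$ \cite{AL} to compare it with the affine hull of $\Oc_\sigma$. We apply these two facts to the spectrum of a one-parameter subgroup. The first shows that the spectrum has no isolated points, and the second that it can be confined to a half-line. We then construct an irreducible representation $\pi$ and a family $(\rho_t)_{t\in\RR}$ such that $\rho_t$ is weakly contained in $\pi$ exactly when $t$ lies in this spectrum. The family is analytic on $L^1(G)$, so $\ker_1\pi$ is annihilated by \emph{all} $\rho_t$. Thus the $C^*$-kernel is constrained by the moment set, while in this direction the $L^1$-kernel only sees its affine hull.

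Analytic families of this kind are not new. They are the known obstruction to $*$-regularity \cite{Boidol,Poguntke}, and they are also used in \cite{HLM}. The new point is that an interval of such a family, but not the whole family, can lie in the closure of a single point of $\widehat G$. Our proofs use neither \cite{Ungermann} nor the Leptin--Ludwig theorem.

As an application, we obtain primitive quotients of $L^1(G)$ that carry a continuum of $C^*$-norms.

Section~\ref{sec:prelim} collects the required facts on spectra and matrix coefficients. Section~\ref{sec:kernels} compares the two kernels and proves Theorems~\ref{thm:intro} and~\ref{thm:intro2}. The application is given in Section~\ref{sec:norms}.

\subsection*{Notation}
Representations are unitary and strongly continuous. We write $\tau\prec\pi$ if $\tau$ is weakly contained in $\pi$, that is, if $\ker_*\pi\subseteq\ker_*\tau$. In that case $\|\tau(\mu)\|\le\|\pi(\mu)\|$ for every bounded measure $\mu$ on $G$. Weak containment is preserved by restriction, induction and tensor products \cite[App.~F]{BHV}. We put
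\[
 \hull_*(\pi)=\{\tau\in\widehat G:\tau\prec\pi\},\qquad
 \hull_1(\pi)=\{\tau\in\widehat G:\ker_1\pi\subseteq\ker_1\tau\}.
\]
Then $\hull_*(\pi)\subseteq\hull_1(\pi)$. Since a closed ideal of $C^*(G)$ is an intersection of primitive ideals, equality holds if and only if \eqref{eq:regular} does.

\section{Spectra and matrix coefficients of exponential groups}\label{sec:prelim}
Let $G=\exp(\g)$ be an exponential Lie group. We use the following standard facts, for which see \cite{FL}. The group $G$ is of type I, its connected Lie subgroups are closed and exponential, and no $\ad_X$ has a nonzero purely imaginary eigenvalue. Every $\ell\in\g^*$ has a real polarisation $\pg$ satisfying Pukanszky's condition $\Ad^*(\exp\pg)\ell=\ell+\pg^\perp$. For any such $\pg$, the representation $\pi_\ell$ induced from the character $\exp X\mapsto e^{i\ell(X)}$ of $\exp\pg$ is irreducible. The map $\ell\mapsto\pi_\ell$ gives a bijection from the set of coadjoint orbits onto $\widehat G$. If $\lambda\in\g^*$ vanishes on $[\g,\g]$, then $\pi_{\ell+\lambda}$ is the product of $\pi_\ell$ and the character with differential $i\lambda$. The stabiliser of $\ell$ in $\g$ is denoted by $\g(\ell)$.

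\subsection{Projective orbits and spectra}
Let $\sigma$ be an irreducible representation of an exponential Lie group $H$, and let $\pker(\sigma)$ be the group of elements that act as scalars. By \cite[Prop.~2.2]{BvV}, the stabiliser of every ray in $\Hc_\sigma$ is this group:
\begin{equation}\label{eq:stab}
 \{h\in H:\sigma(h)\eta\in\mathbb{C}\eta\}=\pker(\sigma),\qquad \eta\in\Hc_\sigma\setminus\{0\}.
\end{equation}
The moment map is defined on rays of smooth vectors by
$\langle J_\sigma([\eta]),X\rangle=-i(\de\sigma(X)\eta,\eta)/\|\eta\|^2$. By \cite[Cor.~8]{AL}, the moment set is
\begin{equation}\label{eq:moment}
 \overline{\Ran J_\sigma}=\overline{\conv\Oc_\sigma}.
\end{equation}
For $A\in\hg$, write $\sigma(\exp tA)=e^{itD_A}$ with $D_A$ self-adjoint. Let $\spec_\sigma(A)$ be the spectrum of $D_A$, and put $A(\Oc_\sigma)=\{\ell(A):\ell\in\Oc_\sigma\}$. The latter set is an interval, since $\Oc_\sigma$ is connected.

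\begin{lemma}\label{lem:spectrum}
Let $\sigma$ be an irreducible representation of an exponential Lie group $H$, and let $A\in\hg$.
\begin{enumerate}[\rm (i)]
\item The closed convex hull of $\spec_\sigma(A)$ is $\overline{A(\Oc_\sigma)}$.
\item If $A(\Oc_\sigma)$ is not a single point, then $\spec_\sigma(A)$ has no isolated points.
\end{enumerate}
\end{lemma}
\begin{proof}
The smooth vectors form a core for $D_A$. Hence the closed convex hull of $\spec_\sigma(A)$ is the closure of the set of numbers
\[
 (D_A\eta,\eta)/\|\eta\|^2=\langle J_\sigma([\eta]),A\rangle,\qquad \eta\in\Hc_\sigma^\infty\setminus\{0\}.
\]
Now (i) follows from \eqref{eq:moment}.

An isolated point of the spectrum is an eigenvalue, and the ray of an eigenvector is fixed by $\exp(\RR A)$. By \eqref{eq:stab}, the operator $D_A$ is then scalar, and $A(\Oc_\sigma)$ is a point by (i). This proves (ii).
\end{proof}

\subsection{Weakly contained characters}\label{sec:contraction}
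Suppose now that the exponential group $H$ has the form
\begin{equation}\label{eq:H}
 H=N\rtimes\exp(\RR A+\RR B),\qquad [A,B]=0,
\end{equation}
where $A,B$ are linearly independent and all eigenvalues of $\ad_B$ on $\n$ have positive real part. Let $B^*\in\hg^*$ be the functional that vanishes on $\n+\RR A$ and has $B^*(B)=1$. Define a homomorphism $\beta\colon H\to\RR$ and characters $\chi_t$ of $H$ by
\[
 \beta(n\exp(aA+bB))=a,\qquad \chi_t=e^{it\beta},\quad t\in\RR.
\]
The next lemma is proved by the contraction argument behind Mautner's lemma.

\begin{lemma}\label{lem:characters}
Let $\sigma$ be an irreducible representation of $H$ with $\Oc_\sigma+\RR B^*=\Oc_\sigma$. Then $\chi_t\prec\sigma$ if and only if $t\in\spec_\sigma(A)$.
\end{lemma}
\begin{proof}
Necessity follows by restricting to $\exp(\RR A)$.

For sufficiency, let $\Sigma\subseteq\RR^2$ be the support of the spectral measure of the restriction of $\sigma$ to $E=\exp(\RR A+\RR B)$. By hypothesis, $\sigma$ is equivalent to its product with the character with differential $iuB^*$, for each $u\in\RR$. So $\Sigma$ is invariant under translations in the second variable, and therefore $\Sigma=\spec_\sigma(A)\times\RR$.

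Let $t\in\spec_\sigma(A)$, let $C_1\subseteq N$ and $C_2\subseteq E$ be compact, and let $\varepsilon>0$. Since $(t,0)\in\Sigma$, there is a unit vector $\eta$ with $\|\sigma(y)\eta-\chi_t(y)\eta\|<\varepsilon$ for all $y\in C_2$. As $E$ is abelian, the vectors $\eta_s=\sigma(\exp sB)\eta$ satisfy the same inequality. Moreover, $\Ad(\exp(-sB))\to0$ on $\n$ as $s\to+\infty$, so that
\[
 \|\sigma(n)\eta_s-\eta_s\|=\|\sigma(\exp(-sB)\,n\exp(sB))\eta-\eta\|\longrightarrow0
\]
uniformly for $n\in C_1$. For large $s$ we obtain $\|\sigma(h)\eta_s-\chi_t(h)\eta_s\|<2\varepsilon$ for all $h\in C_1C_2$. Hence $\chi_t\prec\sigma$.
\end{proof}

\subsection{Groups that are not $*$-regular}
For $\ell\in\g^*$, put $\mg=\g(\ell)+[\g,\g]$, and let $\mg^\infty$ be the intersection of the terms of the descending central series of $\mg$. Boidol's theorem \cite{Boidol} states that an exponential Lie group is $*$-regular if and only if $\ell(\mg^\infty)=\{0\}$ for every $\ell\in\g^*$.

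We need the failure of this condition in the form of a decay estimate. The estimate is a version of the known fact that certain induced representations also act on $L^p$-spaces (see \cite{Poguntke,HLM}), and we include a proof.

\begin{proposition}\label{prop:decay}
Let $G$ be an exponential Lie group that is not $*$-regular. Then there are an irreducible representation $\rho$ of $G$ and a nonzero continuous homomorphism $\alpha\colon G\to\RR$ such that:
\begin{enumerate}[\rm (D1)]
\item the restriction of $\rho$ to $K=\ker\alpha$ is irreducible;
\item for all $\xi,\eta$ in a dense subspace of $\Hc_\rho$, we have $\sup_{x\in G}e^{|\alpha(x)|/2}|(\rho(x)\xi,\eta)|<\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $\ell$ with $\ell(\mg^\infty)\neq\{0\}$, and put $\rho=\pi_\ell$.

We first show that some $X\in\g(\ell)$ has a nonzero eigenvalue on $\g/\g(\ell)$. Suppose not, and let $\ig$ be the largest ideal of $\g$ contained in $\ker\ell$. For $X\in\g(\ell)$, consider the Fitting decomposition $\g=\g^0\oplus\g^1$, where $\ad_X$ is nilpotent on $\g^0$ and invertible on $\g^1$. Our supposition gives $\g^1\subseteq\g(\ell)$. Hence $\ell$ vanishes on $[\g^1,\g^1]$, and it also vanishes on $\g^1=[X,\g^1]$. Since $[\g^0,\g^1]\subseteq\g^1$, the space $\g^1+[\g^1,\g^1]$ is an ideal, and so it lies in $\ig$. Thus $\ad_X$ is nilpotent on $\g/\ig$. All roots of $\g/\ig$ therefore vanish on $\g(\ell)$, and hence on $\mg$. By Engel's theorem, $\mg^\infty\subseteq\ig\subseteq\ker\ell$, a contradiction.

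Fix such an $X$ and a polarisation $\pg$ at $\ell$ satisfying Pukanszky's condition. The form $\ell([\cdot,\cdot])$ is $\ad_X$-invariant and puts $\g/\pg$ and $\pg/\g(\ell)$ in duality. So $X$ has a nonzero eigenvalue on $\g/\pg$. Take a maximal chain of ideals $\{0\}=\ig_0\subset\dots\subset\ig_r=\g$, and consider the subalgebras $\qg_j=\pg+\ig_j$. Then $X$ has a nonzero eigenvalue on some $\qg_j/\qg_{j-1}$. This space is a quotient of $\ig_j/\ig_{j-1}$, on which all eigenvalues of $X$ have the same real part. That real part is nonzero because $G$ is exponential. Hence $\tr(\ad_X|_{\qg_j/\qg_{j-1}})\neq0$. For one of $\qg=\qg_{j-1}$ and $\qg=\qg_j$, we thus have
\[
 \pg\subseteq\qg,\qquad \tr(\ad_X|_{\g/\qg})\neq0.
\]
By Lie's theorem, the functional $Y\mapsto\tr(\ad_Y|_{\g/\qg})$ on $\qg$ is the restriction of a sum of roots of $\g$. The real part of this sum vanishes on $[\g,\g]$, so it integrates to a homomorphism $\alpha\colon G\to\RR$. We have $\alpha(\exp X)\neq0$.

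We now prove (D1). Since $\g=\kg\oplus\RR X$ and $X\in\g(\ell)$, the stabiliser of $\ell|_\kg$ in $\kg$ is $\g(\ell)\cap\kg$. A count of dimensions shows that $\pg\cap\kg$ is a polarisation at $\ell|_\kg$. Moreover, $\exp\pg=\exp(\pg\cap\kg)\exp(\RR X)$, so that $\Ad^*(\exp(\pg\cap\kg))\ell=\ell+\pg^\perp$. Restricting to $\kg$, we see that $\pg\cap\kg$ satisfies Pukanszky's condition. As $G=K\exp\pg$, the representation $\rho|_K$ is induced from the character of $\exp(\pg\cap\kg)$ defined by $\ell$. It is therefore irreducible.

For (D2), put $L=\exp\qg$. Since $\det(\Ad(y)|_{\g/\qg})=e^{\alpha(y)}$ for $y\in L$, there is a smooth positive measure $\mu$ on $G/L$ with $\mu(xE)=e^{\alpha(x)}\mu(E)$ for all $x\in G$ and all Borel sets $E$. By induction in stages, $\rho$ is induced from $L$. It can thus be realised on a space of vector-valued functions in $L^2(G/L,\mu)$, with
\[
 \|(\rho(x)\xi)(y)\|=e^{-\alpha(x)/2}\|\xi(x^{-1}y)\|.
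\]
If $\xi,\eta$ are bounded and vanish outside sets $E,F$ of finite measure, then
\[
 |(\rho(x)\xi,\eta)|\le\|\xi\|_\infty\|\eta\|_\infty\, e^{-\alpha(x)/2}\min\{e^{\alpha(x)}\mu(E),\mu(F)\}\le Ce^{-|\alpha(x)|/2}.
\]
Such functions form a dense subspace.
\end{proof}

\section{Moment sets and $L^1$-kernels}\label{sec:kernels}
In this section the representations of Lemma~\ref{lem:characters} and Proposition~\ref{prop:decay} are combined into one irreducible representation.

\subsection{Fibre products}\label{sec:fibre}
Let $H$, $\beta$ and $\chi_t$ be as in Section~\ref{sec:contraction}. Let $G_0$ be an exponential Lie group with a representation $\rho$ and a nonzero homomorphism $\alpha\colon G_0\to\RR$ satisfying (D1) and (D2). Put
\begin{equation}\label{eq:fibre}
 G=\{(h,x)\in H\times G_0:\beta(h)=\alpha(x)\}.
\end{equation}
Then $G\cong(\ker\beta)\rtimes G_0$, where $x\in G_0$ acts as conjugation by $\exp(\alpha(x)A)$. Being a connected Lie subgroup of $H\times G_0$, the group $G$ is exponential. We regard $K=\ker\alpha$ as a normal subgroup of $G$, so that $G/K=H$. For a representation $\tau$ of $H$, we denote by $\tau\otimes\rho$ the representation $(h,x)\mapsto\tau(h)\otimes\rho(x)$ of $G$.

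The first lemma is a special case of Mackey's theory.

\begin{lemma}\label{lem:tensor}
Let $\tau,\tau'$ be representations of $H$.
\begin{enumerate}[\rm (i)]
\item If $\tau$ is irreducible, then so is $\tau\otimes\rho$.
\item We have $\tau'\otimes\rho\prec\tau\otimes\rho$ if and only if $\tau'\prec\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (D1), an operator commuting with $\tau\otimes\rho$ has the form $R\otimes I$, and then $R$ commutes with $\tau$. This gives (i).

In (ii), only the necessity of $\tau'\prec\tau$ requires proof. Choose $X\in\g_0$ with $\alpha(\exp X)=1$, and put
\[
 s(h)=(h,\exp(\beta(h)X))\in G,\qquad r(h)=\rho(\exp(\beta(h)X)).
\]
Let $\Pi$ be a rank-one projection on $\Hc_\rho$. The map $h\mapsto\Pi r(h)^{-1}$ is norm continuous and takes values in the compact operators. Since $K$ is of type I and $\rho|_K$ is irreducible, the norm closure of $\rho(L^1(K))$ contains all compact operators \cite[Thm.~9.1]{Dixmier}.

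Let $\varphi\in C_c(H)$ and $\varepsilon>0$. By the preceding remarks, there are a finite partition of unity $(\psi_j)$ on $\supp\varphi$ and functions $k_j\in L^1(K)$ such that
\[
 \|\rho(k_j)r(h)-\Pi\|<\varepsilon,\qquad h\in\supp\psi_j.
\]
Consider the bounded measure $\mu=\sum_jk_j*s_*(\psi_j\varphi\,\de h)$ on $G$. For every representation $\theta$ of $H$,
\[
 (\theta\otimes\rho)(\mu)=\sum_j\int_H\psi_j(h)\varphi(h)\,\theta(h)\otimes\rho(k_j)r(h)\,\de h,
\]
and this operator differs from $\theta(\varphi)\otimes\Pi$ by at most $\varepsilon\|\varphi\|_1$ in norm. If $\tau'\otimes\rho\prec\tau\otimes\rho$, it follows that $\|\tau'(\varphi)\|\le\|\tau(\varphi)\|+2\varepsilon\|\varphi\|_1$. Letting $\varepsilon\to0$, we get $\tau'\prec\tau$.
\end{proof}

On $L^1(G)$, the family obtained by twisting with the characters $\chi_t$ is much more rigid.

\begin{lemma}\label{lem:analytic}
Let $\theta$ be a representation of $H$ and let $\varphi\in L^1(G)$. If the set of $t\in\RR$ with $(\chi_t\theta\otimes\rho)(\varphi)=0$ has an accumulation point in $\RR$, then it is all of $\RR$.
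\end{lemma}
\begin{proof}
Let $v,w\in\Hc_\theta$ and let $\xi,\eta$ be as in (D2). By dominated convergence,
\[
 F(z)=\int_G\varphi(h,x)\,e^{iz\alpha(x)}\,(\theta(h)v,w)\,(\rho(x)\xi,\eta)\,\de(h,x)
\]is holomorphic on the strip $|\operatorname{Im}z|<1/2$. Since $\beta(h)=\alpha(x)$ on $G$, we have
\[
 F(t)=\big((\chi_t\theta\otimes\rho)(\varphi)(v\otimes\xi),w\otimes\eta\big),\qquad t\in\RR.
\]
The zeros of $F$ thus accumulate in the strip, and $F=0$. The vectors $v\otimes\xi$ span a dense subspace, so the claim follows.
\end{proof}

We can now compare the two hulls.

\begin{theorem}\label{thm:main}
Let $\sigma$ be an irreducible representation of $H$ such that $\Oc_\sigma+\RR B^*=\Oc_\sigma$ and $A(\Oc_\sigma)$ is not a single point. Then $\pi=\sigma\otimes\rho$ and $\rho_t=\chi_t\otimes\rho$ are irreducible representations of $G$, and the following hold.
\begin{enumerate}[\rm (i)]
\item $\rho_t\in\hull_*(\pi)$ if and only if $t\in\spec_\sigma(A)$. The closed convex hull of this set is $\overline{A(\Oc_\sigma)}$.
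\item $\rho_t\in\hull_1(\pi)$ for every $t\in\RR$.
\end{enumerate}
In particular, if $A(\Oc_\sigma)\neq\RR$, then $\ker_1\pi$ is not dense in $\ker_*\pi$.
\end{theorem}
\begin{proof}
Irreducibility follows from Lemma~\ref{lem:tensor}(i). Assertion (i) is a combination of Lemmas~\ref{lem:tensor}(ii), \ref{lem:characters} and~\ref{lem:spectrum}(i).

For (ii), let $\varphi\in\ker_1\pi$. By (i), we have $\rho_t(\varphi)=0$ for all $t\in\spec_\sigma(A)$. This set is nonempty, and it has no isolated points by Lemma~\ref{lem:spectrum}(ii). Lemma~\ref{lem:analytic}, with $\theta$ trivial, gives $\rho_t(\varphi)=0$ for all $t\in\RR$.

Finally, if the interval $A(\Oc_\sigma)$ is not $\RR$, then neither is its closure. For $t$ outside the closure, $\rho_t$ belongs to $\hull_1(\pi)$ but not to $\hull_*(\pi)$.
\end{proof}

\subsection{The counterexamples}
It remains to find a representation $\sigma$ to which the last assertion of Theorem~\ref{thm:main} applies.

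\begin{example}\label{ex:H}
Let $H$ be the connected, simply connected Lie group with Lie algebra $\hg=\spn\{A,B,P,Q,Z\}$ and nonzero brackets
\[
 [P,A]=Q,\quad [P,Q]=Z,\quad [B,P]=P,\quad [B,Q]=Q,\quad [B,Z]=2Z.
\]
It is completely solvable, hence exponential, and it has the form \eqref{eq:H} with $\n=\spn\{P,Q,Z\}$. The space $\vg=\spn\{A,Q,Z\}$ is an abelian ideal. With $V=\exp\vg$, the quotient $H/V$ is the $ax+b$ group.

Identify a character of $V$ with the values $(a,q,z)$ of the corresponding functional at $A,Q,Z$. The elements $\exp(-pP)$ and $\exp(-bB)$ act on $\widehat V=\RR^3$ by
\[
 (a,q,z)\mapsto\big(a+pq+\tfrac12p^2z,\;q+pz,\;z\big),\qquad (a,q,z)\mapsto(a,\,e^bq,\,e^{2b}z).
\]
All orbits are locally closed. Those in the half-space $z>0$ are the sets
\[
 \Omega_c=\{(a,q,z):z>0,\ a=c+q^2/(2z)\},\qquad c\in\RR,
\]
and $H/V$ acts freely on each of them. By Mackey's theorem \cite[Ch.~6]{Folland}, the spectral measure on $\widehat V$ of an irreducible representation of $H$ is concentrated on one orbit. Moreover, $\sigma=\ind_V^H(0,0,1)$ is irreducible, and $\chi_c\sigma$ is the only irreducible representation associated with $\Omega_c$.

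Let $Z^*\in\hg^*$ be the functional dual to $Z$ in the given basis. The ideal $\vg$ is a polarisation at $Z^*$ satisfying Pukanszky's condition, so
\[
 \Oc_\sigma=\{\ell\in\hg^*:\ell(Z)>0,\ 2\ell(A)\ell(Z)=\ell(Q)^2\}.
\]
Hence $\Oc_\sigma+\RR B^*=\Oc_\sigma$ and $A(\Oc_\sigma)=[0,\infty)$. Since $\sigma|_V$ has spectrum $\overline{\Omega_0}$, we also have $\spec_\sigma(A)=[0,\infty)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:intro2}]
Let $H$ and $\sigma$ be as in Example~\ref{ex:H}, and put $S=\ker\beta$. Given $G_0$, choose $\rho$ and $\alpha$ by Proposition~\ref{prop:decay}. The group \eqref{eq:fibre} is exponential and isomorphic to $S\rtimes G_0$. By Theorem~\ref{thm:main}, its irreducible representation $\sigma\otimes\rho$ does not satisfy \eqref{eq:regular}.
\end{proof}

For the rest of this section, $G_0$ is Boidol's four-dimensional group. Its Lie algebra has a basis $A_0,X,Y,T$ with
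\[
 [A_0,X]=X,\qquad [A_0,Y]=-Y,\qquad [X,Y]=T.
\]
Let $K$ be the Heisenberg subgroup with Lie algebra $\spn\{X,Y,T\}$, and put $\alpha(k\exp aA_0)=a$ for $k\in K$. Let $\rho$ act on $L^2(\RR)$ by
\[
\begin{aligned}
 \rho(\exp aA_0)\xi(u)&=e^{-a/2}\xi(e^{-a}u), &\qquad \rho(\exp sX)\xi(u)&=\xi(u-s),\\
 \rho(\exp sY)\xi(u)&=e^{-isu}\xi(u), &\qquad \rho(\exp sT)\xi(u)&=e^{is}\xi(u).
\end{aligned}
\]
Then $\rho|_K$ is the Schr\"odinger representation, so (D1) holds. Condition (D2) holds for bounded functions with compact support, as in the last step of the proof of Proposition~\ref{prop:decay}. With $H$ from Example~\ref{ex:H}, the group \eqref{eq:fibre} is the group $G$ of Theorem~\ref{thm:intro}, where $A$ now stands for $(A,A_0)$.

We use the following consequence of the Stone--von Neumann theorem. Let $\pi'$ be an irreducible representation of $G$ with $\pi'(\exp sT)=e^{is}I$. Then $\pi'|_K$ has the form $I\otimes\rho|_K$. The operators $\pi'(h,x)(I\otimes\rho(x))^{-1}$ commute with $I\otimes\rho(K)$, and so
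\begin{equation}\label{eq:SvN}
 \pi'\cong\tau\otimes\rho\quad\text{for some }\tau\in\widehat H.
\end{equation}

\begin{proposition}\label{prop:hulls}
For the representation $\pi=\sigma\otimes\rho$ of the eight-dimensional group $G$,
\begin{align*}
 \hull_*(\pi)&=\{\pi\}\cup\big\{\chi_t\theta\otimes\rho:\ t\ge0,\ \theta\in\widehat{H/V}\big\},\\
 \hull_1(\pi)&=\{\pi\}\cup\big\{\chi_t\theta\otimes\rho:\ t\in\RR,\ \theta\in\widehat{H/V}\big\}.
\end{align*}
\end{proposition}
\begin{proof}
Let $\theta\in\widehat{H/V}$. For $t\ge0$, the character $\chi_t|_V=(t,0,0)$ lies in $\overline{\Omega_0}$. By the amenability of $H/V$ and the continuity of induction,
\[
 \chi_t\theta\prec\ind_V^H(\chi_t|_V)\prec\sigma.
\]
For $t<0$, the representation $\chi_t\theta$ is not weakly contained in $\sigma$, because $\spec_\sigma(A)=[0,\infty)$. By Lemma~\ref{lem:tensor}, $\chi_t\theta\otimes\rho$ thus belongs to $\hull_*(\pi)$ exactly when $t\geq0$. By Lemma~\ref{lem:analytic}, it belongs to $\hull_1(\pi)$ for all $t$. It remains to show that $\hull_1(\pi)$ has no further elements.

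Let $\pi'\in\hull_1(\pi)$, and consider the abelian normal subgroup $W=\exp(\RR Z+\RR T)$. The spectrum of $\pi|_W$ is $[0,\infty)\times\{1\}$. If the Fourier transform of $\psi\in L^1(W)$ vanishes on this set, then $\psi*L^1(G)\subseteq\ker_1\pi$, and hence $\pi'(\psi)=0$. By the regularity of $L^1(W)$, the spectrum of $\pi'|_W$ is contained in $[0,\infty)\times\{1\}$. So $\pi'=\tau\otimes\rho$ by \eqref{eq:SvN}, and the spectrum of $\tau|_V$ lies in the half-space $z\geq0$.

Next, consider the formally symmetric elements
\[
 C=ZA-\tfrac12Q^2,\qquad D=Z\big(A-\tfrac i2(XY+YX)\big)-\tfrac12Q^2
\]
of the complex enveloping algebras of $\hg$ and $\g$, respectively. Since
\[
 \de\rho(A_0)=-u\frac{\de}{\de u}-\frac12=\frac i2\,\de\rho(XY+YX),
\]
the operator $\de(\tau\otimes\rho)(D)$ equals $\de\tau(C)\otimes I$ on tensor products of smooth vectors. The same holds with $\sigma$ in place of $\tau$. In the spectral decomposition over $\widehat V$, the element $C$ acts as multiplication by $\frac12q^2-az$. This function vanishes on $\Omega_0$, so the symmetric operator $\de\pi(D)$ vanishes on a dense subspace, and therefore on all smooth vectors.

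It follows that $D*\varphi\in\ker_1\pi$ for every $\varphi\in C_c^\infty(G)$. Thus $\de\pi'(D)\pi'(\varphi)=0$ for all such $\varphi$, and by symmetry again $\de\pi'(D)=0$. Hence $\de\tau(C)=0$, and the orbit in $\widehat V$ associated with $\tau$ is contained in $\{z\ge0,\ q^2=2az\}$. This orbit is either $\Omega_0$ or a point $(t,0,0)$. In the first case $\tau\cong\sigma$. In the second case $\chi_{-t}\tau$ is trivial on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The group $G$ is exponential by Section~\ref{sec:fibre}, and $\pi=\sigma\otimes\rho$ does not satisfy \eqref{eq:regular} by Proposition~\ref{prop:hulls}. Composition with an automorphism of $G$ and multiplication by a character are both implemented by automorphisms of $L^1(G)$ that extend to $C^*(G)$. They therefore do not affect \eqref{eq:regular}.

Let $\pi'$ be irreducible and nontrivial on $\exp(\RR Z)$ and $\exp(\RR T)$. The spectral projections of $-i\,\de\pi'(Z)$ for $(-\infty,0)$, $\{0\}$ and $(0,\infty)$ commute with $\pi'$, so the first or the last one is the identity. The automorphism of $\g$ given by
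\[
 (A,B,P,Q,Z,X,Y,T)\mapsto(-A,B,P,-Q,-Z,Y,X,-T)
\]
allows us to assume that it is the last one. The automorphisms that multiply $X$ and $T$ by a common nonzero scalar and fix the other basis vectors allow us to assume also that $\pi'(\exp sT)=e^{is}I$. By \eqref{eq:SvN} and Example~\ref{ex:H}, we then have $\pi'\cong\chi_c\sigma\otimes\rho$ for some $c\in\RR$. This is the product of $\pi$ and a character of $G$, so \eqref{eq:regular} fails for $\pi'$.

Finally, the regular representation has no nonzero vector fixed by $\exp(\RR Z)$ or by $\exp(\RR T)$. The irreducible representations that are trivial on one of these subgroups thus form a Plancherel null set.
\end{proof}

The group $G$ is not unimodular, since $\tr(\ad_B)=4$. Unimodularity does not restore primitive $*$-regularity, however.

\begin{example}\label{ex:unimodular}
Adjoin to $\g$ an element $U$ whose only nonzero bracket with the basis vectors is $[B,U]=-4U$. The resulting simply connected group $G'$ is completely solvable and unimodular, and $G'/\exp(\RR U)=G$. Integration over $\exp(\RR U)$ maps $L^1(G')$ onto $L^1(G)$. Hence lifting representations from $G$ to $G'$ preserves and reflects both weak containment and inclusions of $L^1$-kernels. So the nine-dimensional group $G'$ is not primitive $*$-regular.
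\end{example}

\section{Application: $C^*$-norms on primitive quotients}\label{sec:norms}
For an irreducible representation $\pi$ of $G$, the Banach $*$-algebra $L^1(G)/\ker_1\pi$ carries the $C^*$-norm $\varphi\mapsto\|\pi(\varphi)\|$. This is its largest $C^*$-norm exactly when \eqref{eq:regular} holds. In our examples there are many larger ones.

\begin{theorem}\label{thm:norms}
Let $G_0$ be an exponential Lie group that is not $*$-regular. Let $G=S\rtimes G_0$ and $\pi=\sigma\otimes\rho$ be as in the proof of Theorem~\ref{thm:intro2}, and put $\rho_t=\chi_t\otimes\rho$. Then
\[
 \|\varphi\|_{(s)}=\max\Big\{\|\pi(\varphi)\|,\ \sup_{t\ge s}\|\rho_t(\varphi)\|\Big\},\qquad s\le0,
\]
are pairwise distinct $C^*$-norms on $L^1(G)/\ker_1\pi$.
\end{theorem}
\begin{proof}
Each $\|\cdot\|_{(s)}$ is a $C^*$-seminorm on $L^1(G)$, and its null space is $\ker_1\pi$ by Theorem~\ref{thm:main}(ii). It is the seminorm defined by $\tau_s\otimes\rho$, where $\tau_s=\sigma\oplus\bigoplus_{t\ge s}\chi_t$. If the seminorms for $s$ and $s'$ agree, then $\tau_s$ and $\tau_{s'}$ are weakly equivalent by Lemma~\ref{lem:tensor}(ii). Their restrictions to $\exp(\RR A)$ have spectra $[s,\infty)$ and $[s',\infty)$, and therefore $s=s'$.
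\end{proof}

We do not obtain a classification of the primitive $*$-regular exponential Lie groups. Theorem~\ref{thm:main} gives an obstruction, and we do not know whether every failure of primitive $*$-regularity is caused by analytic continuation from the boundary of a coadjoint orbit in this way.

\end{document}
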